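\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ab}{ab}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PP}{\mathcal{P}}

\title{The Neumann--Praeger conjecture for groups\\ with few abelian sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a normal subgroup of index $n$ in a finite group $A$, and let $U$ be a subgroup of $G$ whose $A$-conjugates cover $G$. Neumann and Praeger conjectured that $|G:U|$ is bounded in terms of $n$. We prove their conjecture for all groups $G$ without abelian composition factors, with no restriction on $U$ or on the chief length of $G$. More generally, we bound $|G:U|$ in terms of $n$ and the number of abelian factors in any $A$-invariant series whose other factors have no abelian composition factors. This bounds the degrees of the corresponding Kronecker equivalent number fields. The proof follows two elements with few fixed points down a chief series, and it depends on the Classification of the Finite Simple Groups.

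\medskip
\noindent{\bf Keywords:} covering subgroups, derangements, Kronecker classes\\
\noindent{\bf 2020 Mathematics Subject Classification:} 20B05, 20D60, 11R44
\end{abstract}

\section{Introduction}\label{s:intro}

By a theorem of Jordan \cite{Jordan}, the conjugates of a proper subgroup never exhaust a finite group. The images of a proper subgroup under automorphisms may do so. Let $A$ be a finite group and let $U\leqslant G\trianglelefteq A$. One calls $U$ an \emph{$A$-covering subgroup} of $G$ if $G=\bigcup_{a\in A}U^a$. Equivalently, $G$ contains no derangement of the set $[A:U]$ of right cosets of $U$. The central problem about these subgroups is the following; see \cite[Problem 11.71]{Kourovka}, \cite{kron} and the survey \cite[Section 3.6]{Harper}.

\begin{conjecture}[Neumann--Praeger]\label{conj}
If $G\trianglelefteq A$ and $U$ is an $A$-covering subgroup of $G$, then $|G:U|$ is bounded by a function of $n=|A:G|$.
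\end{conjecture}

The problem comes from number theory. Two finite extensions of a number field $k$ are \emph{Kronecker equivalent} if, with finitely many exceptions, the same primes of $k$ have a divisor of relative degree one in each. Conjecture~\ref{conj} predicts that the degree of one extension bounds the degree of the other.

For $n=2$, work of Jehne \cite{J77} and Saxl \cite{Saxl} shows that $U=G$. For $n=3$, Cazzola, Gogniat and Spiga \cite{CGS} showed that $|G:U|\leqslant 10$. For general $n$, Praeger \cite{kron} proved the conjecture when $U$ is maximal in $G$. Fusari, Previtali and Spiga \cite{FPS} obtained a bound for innately transitive groups from a theorem on cliques in derangement graphs, and Anzanello and Spiga \cite{AS} have since shown that Conjecture~\ref{conj} is equivalent to a conjecture about such cliques. The closest result to ours is due to Fusari, Harper and Spiga \cite{FHS}. Repairing an argument in \cite{kron}, they bounded $|G:U|$ in terms of $n$ and the length of an $A$-chief series of $G$.

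There is also a version of the problem for elements of prime power order, which goes back to the work of Fein, Kantor and Schacher \cite{FKS} on relative Brauer groups. Following Giudici, Morgan and Praeger \cite{GMP}, we call $U$ an \emph{$A$-prime-power-covering subgroup} of $G$ if each element of $G$ of prime power order has an $A$-conjugate in $U$. They bounded $|G:U|$ under this weaker hypothesis when $U$ is maximal, and more generally when $G$ is innately transitive on $[G:U]$.

For general $n$, then, the known bounds either control one step of a chief series or deteriorate with the number of steps. Our main result removes this dependence for all nonabelian steps. As in \cite{Nikolov}, a finite group is called \emph{anabelian} if it has no abelian composition factor. This class is closed under normal subgroups, quotients and extensions. For $G\trianglelefteq A$, consider the series of normal subgroups of $A$ running from $G$ to $1$ in which every factor is abelian or anabelian. The \emph{abelian length} $\ab_A(G)$ is the least number of nontrivial abelian factors in such a series. It is zero for anabelian groups and is the derived length for soluble groups. It never exceeds the number of abelian factors in an $A$-chief series.

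\begin{theorem}\label{t:main}
There is a function $f$, nondecreasing in both variables, with the following property. If $G$ is a normal subgroup of index $n$ in a finite group $A$, and $U$ is an $A$-covering subgroup of $G$, then
\[
|G:U|\leqslant f(n,\ab_A(G)).
\]
In particular, Conjecture~\ref{conj} holds for all groups $G$ without abelian composition factors.
\end{theorem}

The proof uses only the number of orbits of $G$, and not its index; see Theorem~\ref{t:perm}. This gives an application to arbitrary, not necessarily Galois, extensions.

\begin{corollary}\label{c:fields}
Let $K/k$ and $L/k$ be Kronecker equivalent extensions of number fields, with $[K:k]=n$. Let $\widetilde K$ and $M$ be the Galois closures of $K$ and $KL$ over $k$, and put $A=\Gal(M/k)$ and $G=\Gal(M/\widetilde K)$. Then $[L:k]\leqslant f(n!,\ab_A(G))$. In particular, if $G$ has no abelian composition factor, then $[L:k]$ is bounded in terms of $n$.
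\end{corollary}

Along the way we need a bound for a single chief factor, and for this the prime power hypothesis is enough. Recall that $U$ \emph{covers} a chief factor $N/N'$ if $N\leqslant UN'$. Below, $h$ is the function of Theorem~\ref{t:order}(a), and logarithms are to base~$2$.

\begin{theorem}\label{t:pp}
Let $G$ be a normal subgroup of index $n$ in a finite group $A$, and let $U$ be an $A$-prime-power-covering subgroup of $G$.
\begin{enumerate}[(a)]
\item If $U$ covers all but $c$ of the factors in some $A$-chief series of $G$, then $|G:U|$ is bounded in terms of $n$ and $c$.
\item If $U$ is maximal in $G$, then $|G:U|\leqslant\max\{n,h(n)^{\log n}\}$.
\item If $U$ is maximal in $G$ and is an $A$-covering subgroup, then $\log|G:U|=O((\log n)^2\log\log n)$. This order of growth is best possible.
\end{enumerate}
\end{theorem}

Part (b) may be compared with the bound $h(n+1)^n$ in \cite{GMP}.

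Here is the idea behind Theorem~\ref{t:main}. Passing down a chief series refines the action of $A$ step by step. Averaged over the lifts of an element, the number of fixed points does not change from one step to the next. So the least number of fixed points cannot increase, and it drops fewer than $n$ times. This martingale property is familiar from Jones's work on Galois towers \cite{Jones}. Anzanello and Eberhard \cite{AE} use averaging over cosets for elements with a unique fixed point. The difficulty for us is that the minimum need not drop at a nonabelian chief factor. We show that, when it does not, the minimising elements permute the simple direct factors in a very rigid way. We then compare a minimising element of $G$ with a minimising element of a smaller normal subgroup. In an anabelian group the two rigidity conditions are incompatible.

\begin{remark}
We do not decide Conjecture~\ref{conj} in general. Our method says nothing about soluble groups of unbounded derived length. For $p$-groups, the problem is closely related to Isbell's conjecture on derangements of $p$-power order; see \cite{Isbell,CS}. Also, the averaging argument involves elements of all orders, and we do not prove Theorem~\ref{t:main} for prime-power-covering subgroups. The function $f$ that we obtain is explicit in terms of $h$, but it grows very quickly.
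\end{remark}

\section{Preliminaries}\label{s:prelim}

All groups and sets are finite, and group actions need not be faithful.

\subsection{Simple groups}

Let $T$ be a nonabelian simple group. Write $k^*(T)$ for the number of $\Aut(T)$-classes in $T$. Write $m(T)$ for the maximum, over all primes $p$, of the number of $\Aut(T)$-classes of $p$-elements, the identity included. Then $m(T)\geqslant2$, and $k^*(T)\geqslant4$ since at least three primes divide $|T|$. The next two theorems depend on the Classification of the Finite Simple Groups.

\begin{theorem}[Guralnick--Saxl, {\cite[Theorem 2.1]{G90}}]\label{t:GS}
If a subgroup of a nonabelian simple group $T$ meets every $\Aut(T)$-class of elements of prime power order, then it equals $T$.
\end{theorem}

\begin{theorem}\label{t:order}
There are an increasing function $h:\mathbb N\to\mathbb N$ and a constant $c_0$ such that every nonabelian simple group $T$ satisfies
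\begin{enumerate}[(a)]
\item $|T|\leqslant h(m(T))$;
\item $\log|T|\leqslant c_0(\log k^*(T))^2\log\log k^*(T)$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 1.1]{GMP24}. Part (b) comes from \cite[Lemma 4.4]{Pyber}, in the form recorded in \cite[Section 2.2]{FHS}.

Let $K=\prod_{x\in X}T_x$ with each $T_x\cong T$, and let $\pi_x$ be the projection onto $T_x$. For $\sigma\subseteq X$, a \emph{full diagonal subgroup} on $\sigma$ is a subgroup of $\prod_{x\in\sigma}T_x$ that $\pi_x$ maps isomorphically onto $T_x$ for each $x\in\sigma$. We use Scott's lemma \cite[p.~328]{Scott}: if $D\leqslant K$ projects onto every $T_x$, then there is a unique partition $\PP$ of $X$ such that $D=\prod_{\sigma\in\PP}D_\sigma$, with $D_\sigma$ a full diagonal subgroup on $\sigma$.

We need one further consequence of the Classification.

\begin{lemma}\label{l:pairs}
For each nonabelian simple group $T$ there is a prime $p$ such that every automorphism of $T$ leaves invariant some $T$-orbit of ordered pairs of distinct Sylow $p$-subgroups.
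\end{lemma}

\begin{proof}
Suppose first that $T$ is of Lie type in characteristic $p$, and is not the Tits group. (We regard $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\mathrm{PSL}_2(9)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$.) By the Bruhat decomposition, the $T$-orbits on pairs of Sylow $p$-subgroups correspond to the elements of the Weyl group. The pairs with trivial intersection form the single orbit corresponding to the longest element. This orbit is $\Aut(T)$-invariant.

In the remaining cases $\Out(T)$ is a $2$-group, and we choose $p$ with $|\Syl_p(T)|$ even. For $T=\Alt(m)$, take a prime $p\geqslant5$ with $m/2<p\leqslant m$; the number of Sylow $p$-subgroups is $\binom mp(p-2)!$. For a sporadic group or the Tits group, the largest prime divisor of $|T|$ has the required property \cite{atlas}. Let $\varphi\in\Aut(T)$ and $R\in\Syl_p(T)$. By the Frattini argument, some element of $T\varphi$ normalises $R$. Its $2$-part also lies in $T\varphi$, and by parity it normalises a second Sylow $p$-subgroup $R'$. The $T$-orbit of $(R,R')$ is $\varphi$-invariant.
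\end{proof}

\subsection{Fixed points in cosets}

We write $\fix_Z(g)$ for the number of fixed points of $g$ on a set $Z$. The following form of the Orbit-Counting Lemma is well known.

\begin{lemma}\label{l:average}
Let $A$ act on $Z$, let $K\trianglelefteq A$ and let $g\in A$. The average of $\fix_Z$ over the coset $gK$ is the number of $g$-invariant $K$-orbits on $Z$.
\end{lemma}

\begin{proof}
A point in a $K$-orbit $O$ is fixed by exactly $|K|/|O|$ elements of $gK$ if $O$ is $g$-invariant, and by none otherwise.
\end{proof}

\subsection{Invariant partitions}

Suppose that $g$ acts on a set $X$ and preserves a partition $\PP$. We say that $g$ is \emph{cyclic on $\PP$} if, for every part $\sigma\in\PP$, the stabiliser of $\sigma$ in $\langle g\rangle$ is transitive on $\sigma$. In other words, if the $\langle g\rangle$-orbit of $\sigma$ has length $l$, then $g^l$ induces a $|\sigma|$-cycle on $\sigma$.

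The next two lemmas pull in opposite directions, and this is what drives the proof of Theorem~\ref{t:main}.

\begin{lemma}\label{l:power}
Suppose that all parts of $\PP$ have size $s>1$ and that $g$ is cyclic on $\PP$. Then some power of $g$ fixes every part setwise and acts nontrivially on $X$.
\end{lemma}

\begin{proof}
Let $e$ be the order of the permutation that $g$ induces on $\PP$, and let $p$ be a prime dividing $s$. Since $e$ is the least common multiple of the cycle lengths on $\PP$, there is a part $\sigma$ in a cycle of length $l$ with $p\nmid e/l$. Now $g^l$ induces an $s$-cycle on $\sigma$, so $g^e=(g^l)^{e/l}$ is nontrivial on $\sigma$.
\end{proof}

\begin{lemma}\label{l:coset}
Let $E$ act on $X$, preserving a partition $\PP$. Let $M$ be an anabelian normal subgroup of $E$ that fixes every part setwise and acts nontrivially on $X$. Then every coset $gM$ in $E$ contains an element that is not cyclic on $\PP$.
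\end{lemma}

\begin{proof}
Suppose that all elements of $gM$ are cyclic on $\PP$. Choose a part $\sigma$ on which $M$ acts nontrivially. The stabiliser $E_\sigma$ is transitive on $\sigma$, because $g$ is cyclic on $\PP$. Let $B\subseteq\sigma$ be an $M$-orbit with $|B|>1$; it is a block for $E_\sigma$. Partition $B$ into maximal proper blocks for its stabiliser $E_B$, allowing singletons. Then $E_B$ induces a primitive group $L$ on the set of these blocks, of degree $d>1$ say. The image $\overline M$ of $M$ in $L$ is a transitive anabelian normal subgroup.

Let $p$ be any prime and let $R\in\Syl_p(M)$. By the Frattini argument some $x\in gM$ normalises $R$. A power of $x$ induces a $|\sigma|$-cycle on $\sigma$, and a further power induces a $|B|$-cycle on $B$. Hence
\begin{equation}\label{e:cycle}
\text{for every prime $p$, a Sylow $p$-subgroup of $\overline M$ is normalised by a $d$-cycle in $L$.}
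\end{equation}
By theorems of Burnside and Schur \cite[Theorems 11.7 and 25.3]{Wielandt}, an insoluble primitive group of degree $d$ containing a $d$-cycle is $2$-transitive. So $L$ is $2$-transitive. A regular normal subgroup of a $2$-transitive group is abelian, so a point stabiliser $\overline M_\gamma$ is nontrivial. As $\overline M_\gamma\trianglelefteq L_\gamma$, its orbits on the other $d-1$ points have a common length $e>1$.

Let $p$ be a prime dividing $e$. Then $p$ divides $|\overline M|$ and $d-1$. So a Sylow $p$-subgroup of $\overline M$ is nontrivial and fixes at least one point. Its set of fixed points is therefore not invariant under a $d$-cycle, which contradicts \eqref{e:cycle}.
\end{proof}

\section{Examples}\label{s:examples}

The first family shows that anabelian groups have covering subgroups of arbitrary complexity once $n$ is allowed to grow. The second illustrates the obstacle that our proof has to overcome.

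\begin{enumerate}
\item \emph{Diagonal coverings.} This construction is standard; compare \cite[Section 4]{GMP}. Let $Q$ be a group with $k(Q)$ conjugacy classes, and choose a prime $q$ with $k(Q)<q\leqslant2k(Q)$. Let $A=Q\wr\AGL_1(q)$ and $G=Q^q$, and let $U$ consist of the tuples whose first two entries are equal. Every tuple has two conjugate entries and $\AGL_1(q)$ is $2$-transitive, so $U$ is an $A$-covering subgroup of $G$. Here $n=q(q-1)$ and $|G:U|=|Q|$. If $Q$ is anabelian, then so is $G$. A chief series of $Q$ then gives an $A$-chief series of $G$ of the same length, and $U$ covers none of its factors.

If $Q=\Alt(m)$ with $m\geqslant5$, then $U$ is maximal in $G$. Now $k(Q)$ is at most twice the number of partitions of $m$, so $\log n=O(\sqrt m)$. On the other hand, $\log|G:U|$ has order $m\log m$, and so is at least a positive constant times $(\log n)^2\log\log n$.

\item \emph{Cosets with a constant number of fixed points.} Let $T=\Alt(5)$ and $K=T^7$. Let $D$ be the diagonal subgroup of $K$, let $g$ be the cyclic shift of coordinates, and let $K\langle g\rangle$ act on the cosets of $D\langle g\rangle$. The $K$-class of an element of $gK$ is determined by the $T$-class of its cycle product. The cycle product of $g(u,\dots,u)$ is $u^7$, and $u\mapsto u^7$ is a bijection of $T$. So every element of $gK$ has a fixed point, and by Lemma~\ref{l:average} it has exactly one. This is an exceptional action in the sense of Guralnick, M\"uller and Saxl \cite{GMS}. Notice that $g$ is transitive on the simple factors linked by $D$. Lemma~\ref{l:constant} shows that such transitivity is forced whenever the number of fixed points is constant on a coset.
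\end{enumerate}

\section{Bound for a single chief factor}\label{s:single}

In the next lemma, the reduction to diagonal subgroups follows \cite{kron,FHS}, and the use of Theorems~\ref{t:GS} and \ref{t:order}(a) follows \cite{GMP}.

\begin{lemma}\label{l:single}
Let $A$ act transitively on $\Omega$. Let $K$ be a minimal normal subgroup of $A$ with $n$ orbits, each of length $d$. Suppose that every element of $K$ of prime power order fixes a point.
\begin{enumerate}[(a)]
\item If $K$ is abelian, then $d\leqslant n$.
\item Suppose that $K=\prod_{x\in X}T_x$, where each $T_x$ is isomorphic to a nonabelian simple group $T$. Then each $K$-orbit $\beta$ determines a partition $\PP_\beta$ of $X$ such that, for all $\omega\in\beta$, the stabiliser $K_\omega$ is a product of full diagonal subgroups on the parts of $\PP_\beta$. We have $(\PP_\beta)^a=\PP_{\beta^a}$ for $a\in A$, and $d=|T|^t$, where $t=|X|-|\PP_\beta|$.
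\item In case (b), $m(T)^t\leqslant n$ and $d\leqslant h(n)^{\log n}$. If every element of $K$ fixes a point, then also $k^*(T)^t\leqslant n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $K$ is elementary abelian, and points in the same $K$-orbit have the same stabiliser. So $K$ is a union of $n$ subgroups of index $d$, and $d\leqslant n$.

(b) Identify each $T_x$ with $T$, and let $\omega\in\Omega$. For $u\in T$ of prime power order, the element $(u,\dots,u)$ fixes a point. Since $A$ is transitive, some $A$-conjugate of this element lies in $K_\omega$. All entries of that conjugate are $\Aut(T)$-conjugate to $u$. By Theorem~\ref{t:GS}, $K_\omega$ projects onto every $T_x$, so Scott's lemma applies. Conjugation by $K$ fixes each $T_x$, so the partition depends only on the $K$-orbit of $\omega$. The other assertions follow immediately.

(c) Choose representatives $u_1,\dots,u_c$ of the $\Aut(T)$-classes of $p$-elements, for a prime $p$ with $c=m(T)$. Form a random element $v\in K$ by choosing its entries independently and uniformly from $\{u_1,\dots,u_c\}$. If $v$ fixes a point of $\beta$, then its entries on each part of $\PP_\beta$ are $\Aut(T)$-conjugate, and hence equal. This event has probability $c^{-t}$. But $v$ is a $p$-element, so it fixes a point in one of the $n$ orbits. Thus $c^t\leqslant n$. If $t\geqslant1$, then $m(T)\leqslant n$ and $t\leqslant\log n$, and Theorem~\ref{t:order}(a) gives $d\leqslant h(n)^{\log n}$. If $t=0$, then $d=1$. For the last assertion, run the same argument with representatives of all the $\Aut(T)$-classes.
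\end{proof}

We now fix notation for a whole chief series.

\begin{hypothesis}\label{h:series}
The group $A$ acts transitively on $\Omega$, and $G$ is a normal subgroup with $n$ orbits. Every element of $G$ of prime power order fixes a point. The series
\[
G=N_0>N_1>\dots>N_r=1
\]
is an $A$-chief series. Let $\Omega_j$ be the set of $N_j$-orbits on $\Omega$, let $d_j=|\Omega_j|$, and write $\fix_j$ for $\fix_{\Omega_j}$. Thus $d_0=n$ and $d_r=|\Omega|$. For $j<r$ put $K_j=N_j/N_{j+1}$, and call $j$ \emph{active} if $d_{j+1}>d_j$.
\end{hypothesis}

The group $A/N_{j+1}$ is transitive on $\Omega_{j+1}$, and the orbits of its minimal normal subgroup $K_j$ correspond to the points of $\Omega_j$. Every element of $K_j$ of prime power order lifts to an element of $N_j$ of prime power order, and so fixes a point of $\Omega_{j+1}$. Hence Lemma~\ref{l:single} applies, and
\begin{equation}\label{e:F}
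d_{j+1}\leqslant F(d_j),\qquad\text{where}\quad F(x)=x\cdot\max\{x,\lfloor h(x)^{\log x}\rfloor\}.
\end{equation}
The function $F$ is nondecreasing and $F(x)\geqslant x^2$. We write $F^{(c)}$ for its $c$-fold iterate, and similarly for other functions.

\begin{proof}[Proof of Theorem~\ref{t:pp}]
Hypothesis~\ref{h:series} holds for $\Omega=[A:U]$, with $d_j=|A:UN_j|$. So $j$ is active exactly when $U$ does not cover $K_j$. In part (a), \eqref{e:F} therefore gives $|A:U|\leqslant F^{(c)}(n)$.

If $U$ is maximal in $G$, then each $UN_j$ is $U$ or $G$. So there is exactly one active $j$, and it satisfies $d_j=n$ and $d_{j+1}/d_j=|G:U|$. Part (b) now follows from Lemma~\ref{l:single}. For part (c), we may assume that $K_j$ is nonabelian. Then $|G:U|=|T|^t$ with $t\geqslant1$ and $t\log k^*(T)\leqslant\log n$. Theorem~\ref{t:order}(b) yields
\[
\log|G:U|\leqslant c_0\,t\,(\log k^*(T))^2\log\log k^*(T)\leqslant c_0(\log n)^2\log\log n.
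\]
The first example in Section~\ref{s:examples} shows that this order of growth is attained.
\end{proof}

\section{Bound for anabelian groups}\label{s:main}

We begin with a single nonabelian chief factor, and ask when the number of fixed points can be constant on one of its cosets. Different orbits might compensate for one another, one gaining fixed points whenever another loses them. We rule out such cancellation by comparing the given action with the action on Sylow subgroups.

\begin{lemma}\label{l:constant}
In the situation of Lemma~\ref{l:single}(b), let $g\in A$ and suppose that $\fix_\Omega$ is constant on $gK$. Then $g$ is cyclic on $\PP_\beta$ for every $g$-invariant $K$-orbit $\beta$.
\end{lemma}

\begin{proof}
Let $p$ be the prime given by Lemma~\ref{l:pairs} for $T$, and let $A$ act on $Y=\Syl_p(K)$ by conjugation.

\medskip\noindent
\emph{Claim: if $\beta$ is a $g$-invariant $K$-orbit on $\Omega$, then $\beta\times Y$ contains exactly one $g$-invariant $K$-orbit.}

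\smallskip\noindent
Let $c$ be the constant value of $\fix_\Omega$ on $gK$. By Lemma~\ref{l:average}, there are exactly $c$ $g$-invariant $K$-orbits on $\Omega$. As $K$ is transitive on $Y$, the average of $\fix_{\Omega\times Y}=\fix_\Omega\cdot\fix_Y$ over $gK$ is also $c$. So there are exactly $c$ $g$-invariant $K$-orbits on $\Omega\times Y$. It is therefore enough to find one above each $g$-invariant orbit $\beta$. The set
\[
\{(\omega,R)\in\beta\times Y : R\cap K_\omega\in\Syl_p(K_\omega)\}
\]
is nonempty and $K\langle g\rangle$-invariant. For $(\omega,R)$ in this set, $S=R\cap K_\omega$ determines $R$. Indeed, $K_\omega$ projects onto each $T_x$, so $R=\prod_x\pi_x(S)$. By Sylow's theorem in $K_\omega$, the set is a single $K$-orbit. This proves the claim.

\medskip
Now fix a $g$-invariant orbit $\beta$ and a point $\omega\in\beta$. As $K$ acts trivially on $X$, we may replace $g$ by an element of $gK$ that fixes $\omega$. Then $g$ normalises $D=K_\omega=\prod_{\tau\in\PP_\beta}D_\tau$. By the claim, $D$ has exactly one $g$-invariant orbit on $Y$.

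Write $Y=\prod_{\tau\in\PP_\beta}Y_\tau$, where $Y_\tau$ is the set of Sylow $p$-subgroups of $\prod_{x\in\tau}T_x$. The $D$-orbits on $Y$ are the products of $D_\tau$-orbits on the sets $Y_\tau$. The sets
\[
Z_\tau=\Bigl\{\prod_{x\in\tau}\pi_x(S) : S\in\Syl_p(D_\tau)\Bigr\}
\]
are such orbits, and $g$ permutes them. So their product is a $g$-invariant $D$-orbit.

Suppose that $g$ is not cyclic on $\PP_\beta$. Then some part $\sigma$, lying in a $g$-cycle of length $l$, is a disjoint union $\sigma_1\cup\sigma_2$ of nonempty sets invariant under $y=g^l$. The element $y$ induces an automorphism of $D_\sigma\cong T$. By Lemma~\ref{l:pairs}, there is a $y$-invariant $D_\sigma$-orbit $O$ of pairs of distinct Sylow $p$-subgroups of $D_\sigma$. Put
\[
Z'=\Bigl\{\prod_{x\in\sigma_1}\pi_x(S_1)\times\prod_{x\in\sigma_2}\pi_x(S_2) : (S_1,S_2)\in O\Bigr\}.
\]
This is a $D_\sigma$-orbit on $Y_\sigma$ different from $Z_\sigma$. It is $y$-invariant, because $\pi_x(S)^y=\pi_{x^y}(S^y)$ for $S\leqslant D_\sigma$. Take the orbit $(Z')^{g^i}$ at the part $\sigma^{g^i}$ for $0\leqslant i<l$, and the orbit $Z_\tau$ at every other part $\tau$. Their product is a second $g$-invariant $D$-orbit on $Y$, a contradiction.
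\end{proof}

For the next two lemmas we assume the following.

\begin{hypothesis}\label{h:anab}
Hypothesis~\ref{h:series} holds, $G$ is anabelian, and every element of $G$ fixes a point of $\Omega$.
\end{hypothesis}

Then every element of $G$ fixes a point of each $\Omega_j$. All the groups $K_j$ are nonabelian. For $j<r$, Lemma~\ref{l:single}(b) attaches to each $\beta\in\Omega_j$ a partition $\PP_\beta$ of the set of simple direct factors of $K_j$. This partition is invariant under $A_\beta$, and $j$ is active if and only if $\PP_\beta$ has a part of size greater than one.

Subgroups of anabelian groups are usually not anabelian. However, the covering property forces the stabilisers that concern us to be so.

\begin{lemma}\label{l:stab}
If $i\leqslant j$ and $\beta\in\Omega_j$, then the stabiliser $(N_i)_\beta$ is anabelian.
\end{lemma}

\begin{proof}
The group $(N_j)_\beta=N_j$ is anabelian. Let $i\leqslant l<j$, and let $\gamma$ be the point of $\Omega_{l+1}$ containing $\beta$. Since $N_{l+1}$ is transitive on the points of $\Omega_j$ contained in $\gamma$, we have $(N_l)_\gamma=(N_l)_\beta N_{l+1}$. Therefore $(N_l)_\beta/(N_{l+1})_\beta\cong(K_l)_\gamma$. By Lemma~\ref{l:single}(b), this is a direct product of nonabelian simple groups.
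\end{proof}

For $0\leqslant i\leqslant j\leqslant r$, define
\[
\mu_i(j)=\min\{\fix_j(g) : g\in N_i\}.
\]
By Lemma~\ref{l:average}, for $g\in A$ and $i\leqslant j$,
\begin{equation}\label{e:mart}
\text{the average of $\fix_j$ over $gN_i$ is $\fix_i(g)$.}
\end{equation}
Applying this to consecutive terms of the series, we obtain
\begin{equation}\label{e:mu}
d_i=\mu_i(i)\geqslant\mu_i(i+1)\geqslant\dots\geqslant\mu_i(r)\geqslant1.
\end{equation}
The following lemma is the main step. It says that while $\mu_0$ stands still, a later sequence $\mu_i$ must drop at every active step.

\begin{lemma}\label{l:key}
Let $i\leqslant j<r$, with $j$ active. If $\mu_0(j+1)=\mu_0(i)$, then $\mu_i(j+1)<\mu_i(j)$.
\end{lemma}

\begin{proof}
Suppose for a contradiction that $\mu_i(j+1)=\mu_i(j)$. The partitions $\PP_\beta$ for $\beta\in\Omega_j$ are conjugate under $A$. Since $j$ is active, we can choose $s>1$ such that each of them has a part of size $s$. Let $\PP'_\beta$ be the set of parts of $\PP_\beta$ of size $s$, and let $X_\beta$ be their union. Define
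\[
M_\beta=\{x\in(N_i)_\beta : \sigma^x=\sigma\text{ for all }\sigma\in\PP'_\beta\}.
\]
Then $(M_\beta)^a=M_{\beta^a}$ for $a\in A$, and in particular $M_\beta\trianglelefteq A_\beta$. As a normal subgroup of $(N_i)_\beta$, the group $M_\beta$ is anabelian, by Lemma~\ref{l:stab}.

\medskip\noindent
\emph{Claim 1: for every $\beta\in\Omega_j$, the group $M_\beta$ acts nontrivially on $X_\beta$.}

\smallskip\noindent
Choose $y\in N_i$ with $\fix_j(y)=\mu_i(j)$. By \eqref{e:mart}, the average of $\fix_{j+1}$ over $yN_j$ is $\mu_i(j)=\mu_i(j+1)$. This is the least value of $\fix_{j+1}$ on $N_i$, and $yN_j\subseteq N_i$. Hence $\fix_{j+1}$ is constant on $yN_j$. The element $y$ fixes some $\gamma\in\Omega_j$. By Lemma~\ref{l:constant}, applied to $A/N_{j+1}$ acting on $\Omega_{j+1}$, it is cyclic on $\PP_\gamma$, and so on $\PP'_\gamma$. By Lemma~\ref{l:power}, a power of $y$ lies in $M_\gamma$ and acts nontrivially on $X_\gamma$. Claim~1 follows because $A$ is transitive on $\Omega_j$.

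\medskip
Now choose $g\in G$ with $\fix_i(g)=\mu_0(i)$, and let $\beta$ be a fixed point of $g$ in $\Omega_j$.

\medskip\noindent
\emph{Claim 2: every element of $gM_\beta$ is cyclic on $\PP'_\beta$.}

\smallskip\noindent
By \eqref{e:mart}, the average of $\fix_{j+1}$ over $gN_i$ is $\mu_0(i)=\mu_0(j+1)$. This is the least value of $\fix_{j+1}$ on $G$, so $\fix_{j+1}$ is constant on the whole coset $gN_i$. Let $x\in gM_\beta$. Then $x$ fixes $\beta$, and $xN_j\subseteq gN_i$. Lemma~\ref{l:constant} shows that $x$ is cyclic on $\PP_\beta$, which proves Claim~2.

\medskip
Claims 1 and 2 together contradict Lemma~\ref{l:coset}, applied to the action of $A_\beta$ on $X_\beta$ with the partition $\PP'_\beta$ and the normal subgroup $M_\beta$.
\end{proof}

With $F$ as in \eqref{e:F}, define
\[
\Phi(x)=F^{(x)}(x),\qquad\Psi(x)=\Phi^{(x)}(x),\qquad f(n,\ell)=\Psi^{(2\ell+1)}(n).
\]
These functions are nondecreasing, and $\Psi(x)\geqslant\Phi(x)\geqslant x^2$.

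\begin{theorem}\label{t:perm}
Let $A$ act transitively on $\Omega$. Let $G$ be a normal subgroup of $A$ with $n$ orbits, and suppose that every element of $G$ fixes a point. Then $|\Omega|\leqslant f(n,\ab_A(G))$.
\end{theorem}

\begin{proof}
We first show that $|\Omega|\leqslant\Psi(n)$ if $G$ is abelian or anabelian. If $G$ is abelian, then it is a union of $n$ point stabilisers, each of index $|\Omega|/n$. So $|\Omega|\leqslant n^2\leqslant\Psi(n)$.

Suppose that $G$ is anabelian, and choose an $A$-chief series, so that Hypothesis~\ref{h:anab} holds. By \eqref{e:mu}, the set $\{0,\dots,r\}$ splits into at most $n$ maximal intervals on which $\mu_0$ is constant. Let $\{i,\dots,i'\}$ be one of them. By Lemma~\ref{l:key}, $\mu_i(j+1)<\mu_i(j)$ for each active $j$ with $i\leqslant j<i'$. By \eqref{e:mu}, there are at most $d_i-1$ such $j$. Allowing also for $j=i'$, there are at most $d_i$ active steps between $\Omega_i$ and $\Omega_{i''}$, where $i''=\min\{i'+1,r\}$. Now \eqref{e:F} gives
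\[
d_{i''}\leqslant F^{(d_i)}(d_i)=\Phi(d_i).
\]
Applying this to the intervals in turn, starting from $d_0=n$, we obtain $|\Omega|\leqslant\Phi^{(n)}(n)=\Psi(n)$.

In general, put $\ell=\ab_A(G)$. Take a series of normal subgroups of $A$ from $G$ to $1$ with $\ell$ abelian factors and all other factors anabelian. After merging adjacent anabelian factors, we have a series $G=G_0\geqslant\dots\geqslant G_u=1$ with $u\leqslant2\ell+1$. Let $e_i$ be the number of $G_i$-orbits on $\Omega$. The group $A/G_{i+1}$ is transitive on the set of $G_{i+1}$-orbits. On that set its normal subgroup $G_i/G_{i+1}$ has $e_i$ orbits and contains no derangement. By the two cases already treated, $e_{i+1}\leqslant\Psi(e_i)$. Hence $|\Omega|=e_u\leqslant\Psi^{(2\ell+1)}(n)$.
\end{proof}

It remains to deduce the two statements from the introduction.

\begin{proof}[Proof of Theorem~\ref{t:main}]
On $\Omega=[A:U]$, the group $G$ has $n$ orbits and each of its elements fixes a point. By Theorem~\ref{t:perm}, $|G:U|\leqslant|\Omega|\leqslant f(n,\ab_A(G))$.
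\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fields}]
The group $A$ acts transitively on the $k$-embeddings of $K$ in $M$, and on the set $\Omega$ of $k$-embeddings of $L$ in $M$. By the Chebotarev density theorem, Kronecker equivalence means that the same elements of $A$ have fixed points in these two actions; see \cite{J77}. The group $G$ is trivial in the first action, so each of its elements fixes a point of $\Omega$. It has at most $|A:G|\leqslant n!$ orbits on $\Omega$. Theorem~\ref{t:perm} now gives $[L:k]=|\Omega|\leqslant f(n!,\ab_A(G))$.
\end{proof}

\end{document}
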